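\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\title[Undecidability of hyperbolicity]{Undecidability of hyperbolicity in families of polynomial skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that hyperbolic polynomial maps cannot be recognized from their coefficients in complex dimension four or more. There are three results.
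\begin{enumerate}
\item No algorithm decides whether a polynomial skew product of $\C^4$ with rational coefficients satisfies Axiom A, even in bounded degree. The same is true for stability, and for Axiom A on $\R^4$.
\item For every recursively enumerable set $E$ of integers $N\ge2$, there are an integer $\lambda$ and a one-parameter family $F_t$ of such maps, defined over $\Q[t]$, for which $F_{\lambda^N}$ is hyperbolic exactly when $N\in E$.
\item In a suitable family, the distance from a hyperbolic map with integer parameter to the nearest bifurcation has no computable positive lower bound.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Hyperbolic maps are the best understood holomorphic dynamical systems. A polynomial in one variable is hyperbolic when each critical orbit tends to infinity or to an attracting cycle, and when this happens a finite computation confirms it. Hyperbolicity is therefore central to algorithmic questions in complex dynamics. Penrose \cite{Pen89} asked whether the Mandelbrot set is computable, and Hertling \cite{Her05} showed that it is, provided that hyperbolicity is dense in the quadratic family. In the opposite direction, Braverman--Yampolsky \cite{BY06} found non-computable Julia sets, and Coronel--Rojas--Yampolsky \cite{CRY17} found a family of cubic polynomials with non-computable bifurcation locus. In both constructions the non-computability is put into the multiplier of a neutral fixed point, which is defined by an infinite process.

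In dimension two, Boyd--Wolf \cite{BW25} gave a procedure that certifies Axiom A for polynomial skew products of $\C^2$ extending to $\P^2$. It halts when the map satisfies Axiom A and runs forever otherwise. This leaves the question of whether the failure of hyperbolicity can also be certified when the coefficients are rational numbers, given exactly.

Decision problems of this kind go back to Arnold \cite{Arn76}, who asked whether the stability of an equilibrium of a polynomial vector field with rational coefficients is decidable. Korda \cite{Kor26} recently answered this in the negative, and Shevchenko--Liu--Liu \cite{SLL26} treated global asymptotic stability of homogeneous fields. These theorems concern equilibria of real flows. For a holomorphic map, one has to control every recurrent complex orbit, including those that have no meaning as a computation. To our knowledge, the decidability of hyperbolicity for complex polynomial maps has been open in every dimension. In this article we settle it in all dimensions $k\ge4$.

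\subsection{The hyperbolicity problem}
We use the notion of hyperbolicity for non-invertible maps, as in \cite[Appendix A]{Jon99}. Let $F$ be a polynomial self-map of $\C^k$ or of $\R^k$, and let $\Lambda$ be a compact set with $F(\Lambda)=\Lambda$. The set $\Lambda$ is \emph{hyperbolic} if, over the space of full orbits $(P_n)_{n\in\Z}$ in $\Lambda$, there is a continuous $DF$-invariant splitting $E^s\oplus E^u$ of the tangent space, and there are constants $C>0$ and $0<\theta<1$, such that for all $n\ge0$
\begin{equation}\label{eq:hyp}
\|DF^n w\|\le C\theta^n\|w\|\quad(w\in E^s),\qquad
\|DF^n w\|\ge C^{-1}\theta^{-n}\|w\|\quad(w\in E^u).
\end{equation}
The map $F$ is \emph{hyperbolic}, or satisfies \emph{Axiom A}, if its non-wandering set $\Omega(F)$ is a compact hyperbolic set in which periodic points are dense. A cycle is \emph{hyperbolic} if none of its eigenvalues has modulus one.

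\begin{prob}\label{prob}
Is there an algorithm that decides whether a given polynomial self-map of $\C^k$ with rational coefficients is hyperbolic?
\end{prob}

We only need maps of a simple shape.

\begin{defn}
A \emph{polynomial skew product} of $\C^k$ is a map $F=(f_1,\dots,f_k)$ such that each $f_i$ lies in $\C[x_1,\dots,x_i]$ and, as a polynomial in $x_i$, has degree $d_i\ge2$ and constant leading coefficient. It is \emph{stable} if every sufficiently close polynomial skew product, with the same $d_i$ and no larger total degree, has only hyperbolic cycles.
\end{defn}

Such a map is finite, and the set $K(F)$ of points with bounded orbit is compact. For $k=1$, stability is the $J$-stability of Ma\~n\'e--Sad--Sullivan \cite{MSS83} and Lyubich \cite{Lyu83}.

\subsection{Undecidability in dimension four}
Our first result answers Problem \ref{prob} in the negative.

\begin{thm}\label{thm:undec}
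There is an integer $D$ with the following property. For every $k\ge4$, each of the following questions about a polynomial skew product $F$ of $\C^k$, with rational coefficients and total degree at most $D$, is algorithmically undecidable:
\begin{enumerate}
\item Is $F$ hyperbolic on $\C^k$?
\item Is $F$ hyperbolic on $\R^k$?
\item Is $F$ stable?
\end{enumerate}
\end{thm}

It follows from a more precise statement about one-parameter families.

\begin{thm}\label{thm:main}
Let $E\subseteq\{2,3,\dots\}$ be recursively enumerable. There are an integer $\lambda\ge2$ and a family $F_t$ of polynomial skew products of $\C^4$, with coefficients in $\Q[t]$, such that the following holds. Let $N\ge2$ be an integer and let $t\in\R$ satisfy $|t-\lambda^N|\le1$. Then every cycle of $F_t$ is hyperbolic, and these conditions are equivalent:
\begin{enumerate}
\item[(a)] $N\in E$;
\item[(b)] $F_t$ is hyperbolic on $\C^4$;
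\item[(c)] $F_t$ is hyperbolic on $\R^4$;
\item[(d)] $F_t$ is stable.
\end{enumerate}
\end{thm}

\begin{rmk}
The result does not depend on which of the usual definitions of hyperbolicity is adopted. For $N\in E$, the proof shows that the whole chain recurrent set is hyperbolic and is the closure of the periodic points. For $N\notin E$, it shows that no compact hyperbolic set contains all the real periodic points.
\end{rmk}

\begin{rmk}
The coordinates of $F_t$ have different degrees, and the construction depends on this. In particular $F_t$ does not extend holomorphically to $\P^4$. We do not settle Problem \ref{prob} for $k\le3$, nor its analogue for endomorphisms of $\P^k$.
\end{rmk}

The family has the form
\[
F_t(x,y,u,z)=\Bigl(p(x),\ p(p(y)),\ g(u)+c(x,y),\ z\bigl((z+a)^2-M_t(x,y,u)\bigr)\Bigr).
\]
The polynomial $p$ acts as a full shift on a real Cantor set. A point $(x,x)$ of the diagonal therefore reads a single sequence $\omega$ at two speeds, and at time $n$ it sees both $\omega_n$ and $\omega_{2n}$. Local rules relating these two positions can force $\omega$ to record an infinite run of a Turing machine. The third coordinate creates a saddle set over the pairs $(x,y)$ that obey the rules. The fourth has a critical point on the recurrent set exactly when this saddle set contains an infinite run with the input prescribed by $t$. All other critical points over the recurrent set of the first three coordinates escape, because their critical values are either large or real and positive.

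Several ingredients have precedents. Coding tapes by points of Cantor sets goes back at least to Moore \cite{Moo91}. Dube \cite{Dub93} proved that it is undecidable whether a self-affine set meets a line segment, and Jolivet--Kari \cite{JK14} related such sets to multi-tape automata. Writing a computation on rows of geometrically growing length is the idea of Robinson's work on tilings of the hyperbolic plane \cite{Rob78}. The saddle set is thickened by overlapping contractions, as in the blenders of Bonatti--D\'iaz \cite{BD96} and their holomorphic versions in Dujardin \cite{Duj17}. Testing expansion in the fibers by means of critical orbits is due to Jonsson \cite{Jon99} and Sester \cite{Ses99}.

\subsection{Distance to the bifurcations}
Liouville's inequality bounds the distance between distinct algebraic numbers from below in terms of their heights and degrees. One might hope for a similar bound on the distance from a hyperbolic map defined over $\Q$ to the maps with a non-hyperbolic cycle. No computable bound exists. For $s\in\C$, put
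\[
F_{t,s}(x,y,u,z)=F_t(x,y,u,z)+(0,0,0,sz).
\]

\begin{cor}\label{cor:dist}
Let $E$ be recursively enumerable but not recursive, and let $F_t$ be the family constructed in the proof of Theorem \ref{thm:main}.
\begin{enumerate}
\item There is no computable function $\varepsilon\colon\N\to\Q_{>0}$ such that, whenever $t\in\N$ and $F_t$ is hyperbolic and stable, all cycles of $F_{t,s}$ are hyperbolic for $|s|\le\varepsilon(t)$.
\item No algorithm computes, to within $1/3$, the distance from a given integer to the set $\{t\in\R: F_t\text{ is not hyperbolic}\}$.
\end{enumerate}
\end{cor}

\subsection{Outline of the paper}
Section \ref{sec:symb} translates the halting problem into a question about a sequence read at two speeds. Section \ref{sec:crit} contains general criteria for hyperbolicity of polynomial skew products. In Section \ref{sec:family} we build $F_t$ one coordinate at a time. In Section \ref{sec:proof} we prove Theorem \ref{thm:main}, and deduce Theorem \ref{thm:undec} and Corollary \ref{cor:dist}.

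\section{Turing machines and sequences read at two speeds}\label{sec:symb}

From now on, $\N=\{0,1,\dots\}$ and $E\subseteq\{2,3,\dots\}$ is a fixed recursively enumerable set.

\subsection{A local rewriting rule}
Choose a deterministic Turing machine whose tape is infinite to the left only. It starts in a state $q_0$ on the rightmost cell, with $N-1$ symbols $\mathtt s$ at the right end of the tape and blanks $\flat$ elsewhere. We require that it never leaves the tape, and that it reaches a halting state if and only if $N\in E$.

Let $Q$ be the finite set consisting of the tape symbols, the pairs (state, tape symbol), and two new symbols $\iota$ and $\#$. Define a partial function
\[
\delta\colon Q\times(Q\setminus\{\#\})\times Q\dashrightarrow Q\setminus\{\#\}
\]
as follows. Put $\delta(l,\iota,\#)=(q_0,\mathtt s)$, and $\delta(l,\iota,r)=\mathtt s$ for $r\ne\#$. Leave $\delta(l,m,r)$ undefined if $m$ carries a halting state. Otherwise, $\delta(l,m,r)$ is the content, after one step of the machine, of a cell containing $m$ whose neighbors contain $l$ and $r$. Here $\#$ is read as a cell without the head, and the values on triples that cannot occur are arbitrary.

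For a word $w=w_1\cdots w_n$ over $Q\setminus\{\#\}$, put $w_0=w_{n+1}=\#$ and
\[
\Delta(w)=\flat\,w_1'\cdots w_n',\qquad w_i'=\delta(w_{i-1},w_i,w_{i+1}),
\]
provided that all the $w_i'$ are defined. As long as it is defined, $\Delta^j(\iota^{N-1})$ lists, for $j\ge1$, the rightmost $N-1+j$ cells at time $j-1$. Indeed, at time $j$ the head is within the rightmost $j+1\le N-1+j$ cells, so the cell added on the left is always blank. Hence, for $N\ge2$,
\begin{equation}\label{eq:halt}
N\notin E\iff \Delta^j(\iota^{N-1})\text{ is defined for all }j\ge0.
\end{equation}

\subsection{Admissible pairs}
Let $*$ be another new symbol, used as padding. Our alphabet is
\[
A=\{0,1,+,-\}\ \sqcup\ \bigl(Q\times(Q\cup\{*\})\times Q\bigr).
\]
The letters $+$ and $-$ are called \emph{wild}. In a triple $(l,m,r)$, the entries $l$ and $r$ will record the nearest symbols on each side that are not padding. To enforce this, we write $\beta\to\gamma$ in the following cases and no others:
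\begin{itemize}
\item $0\to0$, $0\to1$, and $1\to(\#,m,r)$ for all $m$ and $r$;
\item $(l,m,r)\to(l',m',r')$ whenever
\[
l'=\begin{cases}m&\text{if }m\ne*,\\ l&\text{if }m=*,\end{cases}
\qquad\text{and}\qquad
r=\begin{cases}m'&\text{if }m'\ne*,\\ r'&\text{if }m'=*.\end{cases}
\]
\end{itemize}
The \emph{content} of a letter that is not wild is given by $\mu(0)=\mu(1)=\iota$ and $\mu(l,m,r)=m$. Its \emph{children} are given by
\[
\ch(0)=(\iota,\iota),\qquad \ch(1)=\ch(l,\#,r)=(\#,\flat),\qquad \ch(l,*,r)=(*,*),
\]
and by $\ch(l,m,r)=(\delta(l,m,r),*)$ for $m\notin\{\#,*\}$, when this is defined.

\begin{defn}\label{def:adm}
A \emph{window} $(\alpha;\beta,\gamma,\gamma')\in A^4$ is \emph{admissible} if either $\alpha$ is wild, or
\[
\beta\to\gamma\to\gamma',\qquad \ch(\alpha)\text{ is defined},\qquad \ch(\alpha)=(\mu(\beta),\mu(\gamma)).
\]
The $n$-th window of a pair $(\xi,\eta)\in A^\N\times A^\N$ is $(\xi_n;\eta_{2n},\eta_{2n+1},\eta_{2n+2})$. The pair is \emph{admissible} if its $n$-th window is admissible for every $n\ge0$.
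\end{defn}

\begin{prop}\label{prop:symb}
Let $N\ge2$. Then $N\notin E$ if and only if there is a sequence $\omega\in A^\N$ beginning with $0^N1$ such that $(\omega,\omega)$ is admissible.
\end{prop}

\begin{proof}
Suppose that such an $\omega$ exists. The letter $\omega_0=0$ is not wild. If $n\ge1$ and $\omega_{\lfloor n/2\rfloor}$ is not wild, then $\omega_n$ occurs in the relation $\to$, so it is not wild either. By induction no letter is wild, and so
\begin{equation}\label{eq:rules}
\omega_n\to\omega_{n+1}\quad\text{and}\quad(\mu(\omega_{2n}),\mu(\omega_{2n+1}))=\ch(\omega_n)\qquad\text{for all }n\ge0.
\end{equation}
In particular $\omega_n$ is a triple $(l_n,m_n,r_n)$ for each $n>N$. Put also $m_N=\#$. The second rule gives $m_{2^jN}=\#$ for all $j\ge0$. The first rule then shows that $l_n$ and $r_n$ are the nearest terms of $(m_i)_{i\ge N}$, to the left and to the right of $m_n$, that differ from $*$.

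Call the set of indices $2^jN<n<2^{j+1}N$ the $j$-th \emph{row}, and let $w^{(j)}$ be the word formed by the $m_n$ in this row after deleting all symbols $*$. Since $\ch(0)=(\iota,\iota)$, we have $w^{(0)}=\iota^{N-1}$. Suppose that $w^{(j)}=\Delta^j(\iota^{N-1})$. For $n$ in the $j$-th row with $m_n\ne*$, the symbols $l_n$ and $r_n$ are the neighbors of $m_n$ in $\#w^{(j)}\#$. As $\ch(\omega_n)$ is defined for all $n$, the word $\Delta(w^{(j)})$ is defined. The next row consists of the index $2^{j+1}N+1$, with content $\flat$, followed by the indices $2n$ and $2n+1$ for $n$ in the $j$-th row. Thus $w^{(j+1)}=\Delta(w^{(j)})$. By \eqref{eq:halt}, $N\notin E$.

Conversely, let $N\notin E$. Put $m_{2^jN}=\#$ and $m_{2^{j+1}N+1}=\flat$ for all $j\ge0$, and put $m_n=\iota$ on row $0$. Once the $j$-th row has been filled, define $l_n$ and $r_n$ on it as the nearest terms different from $*$, and set $(m_{2n},m_{2n+1})=\ch(l_n,m_n,r_n)$. By induction the $j$-th row spells $\Delta^j(\iota^{N-1})$, so this is always possible by \eqref{eq:halt}. Finally define $l_n$ and $r_n$ in the same way for $n=2^jN$ with $j\ge1$. The word $0^N1$ followed by the triples $(l_n,m_n,r_n)$, $n>N$, satisfies \eqref{eq:rules}.
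\end{proof}

\section{Hyperbolicity criteria for polynomial skew products}\label{sec:crit}

\subsection{Pseudo-orbits and limit sets}
Let $F=(f_1,\dots,f_k)$ be a polynomial skew product. Since the leading coefficients are constant, we can choose radii $r_1,\dots,r_k$ successively so that
\begin{equation}\label{eq:escape}
|x_j|\le r_j\ \ (j<i)\quad\text{and}\quad|x_i|\ge r_i\quad\Longrightarrow\quad|f_i(x)|\ge|x_i|+2.
\end{equation}
The same radii can be used for all nearby skew products with the same $d_i$ and no larger total degree.

A \emph{periodic $\varepsilon$-pseudo-orbit} is a periodic sequence $(P_n)_{n\in\Z}$ with $\|F(P_n)-P_{n+1}\|\le\varepsilon$ for all $n$. By \eqref{eq:escape} and induction on $i$, every bounded orbit and every periodic $1$-pseudo-orbit lies in the polydisc $\{|x_i|\le r_i\}$.

We call a compact set $L$ a \emph{limit set} of $F$ if it is a Hausdorff limit of periodic $\varepsilon_j$-pseudo-orbits with $\varepsilon_j\to0$. Then $F(L)=L$, and so $L\subseteq K(F)$. Every cycle is a limit set. By compactness, every chain recurrent point, and in particular every non-wandering point, belongs to a limit set.

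Let $\Lambda$ be compact with $F(\Lambda)\subseteq\Lambda$. A continuous function $\varphi\colon\Lambda\to\C^*$ is \emph{expanding} if, for some $n\ge1$, the product $\prod_{l=0}^{n-1}|\varphi\circ F^l|$ is greater than $1$ everywhere on $\Lambda$. It is \emph{contracting} if $1/\varphi$ is expanding.

\subsection{Technical lemmas}
The two lemmas below are versions of standard facts. We prove them in the form that we need.

\begin{lem}\label{lem:crit}
Let $F$ be a polynomial skew product of $\C^k$, and let $\Lambda_1,\Lambda_2$ be disjoint compact forward invariant sets. Suppose that every limit set of $F$ is contained in one of them, and that on each of them every function $\partial f_i/\partial x_i$ is expanding or contracting. Then $F$ is hyperbolic and stable, and its chain recurrent set is the closure of its periodic points. If $F$ has real coefficients, then it is also hyperbolic on $\R^k$.
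\end{lem}

\begin{proof}
Choose $n_0$ such that, for each $i$ and each of the two sets, the products of $|\partial f_i/\partial x_i|$ over $n_0$ consecutive points of an orbit in that set are all at least $4$ or all at most $1/4$. Let $\gamma_j$ be periodic $\varepsilon_j$-pseudo-orbits converging to a limit set. By continuity, the following holds for large $j$.
\begin{itemize}
\item[$(\dagger)$] For each $i$, the products of $|\partial f_i/\partial x_i|$ over $n_0$ consecutive points of $\gamma_j$ are all at least $2$ or all at most $1/2$.
\end{itemize}

\textbf{Step I: periodic points.} Write $\gamma_j=(P_n)$. On the space of sequences in $\C^k$ with the same period, equipped with the supremum norm, consider the operator
\[
(\mathcal Lw)_n=w_{n+1}-DF(P_n)w_n.
\]
It is triangular with respect to the $k$ coordinates. A diagonal block gives a scalar equation $w_{n+1}-a_nw_n=\zeta_n$. According to the alternative in $(\dagger)$, this is solved by
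\[
w_n=-\sum_{l\ge0}\frac{\zeta_{n+l}}{a_n\cdots a_{n+l}}
\qquad\text{or}\qquad
w_n=\sum_{l\ge0}a_{n-1}\cdots a_{n-l}\,\zeta_{n-1-l}.
\]
These series converge geometrically, uniformly in $j$, and the off-diagonal blocks are uniformly bounded. So $\|\mathcal L^{-1}\|\le C_0$ with $C_0$ independent of $j$.

The sequence $(P_n+w_n)$ is an orbit if and only if $\mathcal Lw=e+\mathcal N(w)$, where $\|e\|\le\varepsilon_j$, $\mathcal N(0)=0$, and $\mathcal N$ has Lipschitz constant $O(r)$ on the ball of radius $r\le1$. For large $j$, the contraction principle gives a solution with $\|w\|\le2C_0\varepsilon_j$. It is real if $F$ and $\gamma_j$ are real. Hence every limit set lies in the closure of the periodic points. This closure therefore equals both $\Omega(F)$ and the chain recurrent set. It is compact, is mapped onto itself, and lies in $\Lambda_1\cup\Lambda_2$. The same holds on $\R^k$ in the real case.

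\textbf{Step II: the splitting.} A full orbit in $\Omega(F)$ stays in one of the sets $\Lambda_1,\Lambda_2$. By hypothesis, the diagonal part of the lower triangular cocycle $DF$ is invertible and uniformly hyperbolic over the compact space of these orbits. Conjugation by $\diag(1,\tau,\dots,\tau^{k-1})$ multiplies the entry $(i,l)$ of $DF$ by $\tau^{i-l}$. For small $\tau>0$, it makes $DF$ arbitrarily close to its diagonal part. Uniform hyperbolicity of linear cocycles is an open condition, by the cone criterion, so $\Omega(F)$ is hyperbolic. The real case is identical.

\textbf{Step III: stability.} Suppose that $F_j\to F$ and that $F_j$ has a non-hyperbolic cycle $\gamma_j$. By \eqref{eq:escape} these cycles are uniformly bounded, so they are periodic pseudo-orbits of $F$ with errors tending to $0$. Pass to a subsequence converging to a limit set. For large $j$, property $(\dagger)$ then holds for the diagonal entries of $DF_j$ as well. The eigenvalues of $\gamma_j$ are the products of these entries over one period, so none has modulus one. This is a contradiction.
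\end{proof}

The next lemma is a special case of the criterion of Jonsson \cite{Jon99} and Sester \cite{Ses99}.

\begin{lem}\label{lem:fiber}
Let $G$ be a continuous self-map of a compact metric space $X$. Let $h_v$ be a monic cubic polynomial depending continuously on $v\in X$, and let $K\subseteq X\times\C$ be the set of points with bounded orbit under $F(v,z)=(G(v),h_v(z))$. If $h_v'(z)\ne0$ for all $(v,z)\in K$, then the function $h_v'(z)$ is expanding on $K$.
\end{lem}

\begin{proof}
Choose $r_0$ such that $|h_v(z)|\ge2|z|$ whenever $|z|\ge r_0$, and put $V_n=F^{-n}(X\times\{|z|<r_0\})$. Each open set $V_{n+1}$ is relatively compact in $V_n$, and $K=\bigcap_nV_n$. The compact set $\{h_v'(z)=0\}$ misses $K$, so it misses some $V_m$. Choose $r>0$ such that $(v,z')\in V_m$ whenever $(v,z)\in V_{m+1}$ and $|z'-z|\le r$.

Let $U_v$ and $U_v'$ be the fibers of $V_m$ and $V_{m+1}$ over $v$. Let $\rho_v$ and $\rho_v'$ be the densities of the Poincar\'e metrics on their components. Put $\kappa=1+r/(2r_0)$. For $z\in U_v'$, the dilation with center $z$ and ratio $\kappa$ maps $U_v'$ into $U_v$. The Schwarz lemma gives $\rho_v'(z)\ge\kappa\rho_v(z)$. Since $h_v\colon U_v'\to U_{G(v)}$ is an unramified covering,
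\[
\rho_{G(v)}(h_v(z))\,|h_v'(z)|=\rho_v'(z)\ge\kappa\rho_v(z).
\]
For $(v,z)\in K$, the set $U_v$ contains the disc of radius $r$ about $z$ and is contained in the disc of radius $2r_0$ about $z$. So $\rho_v(z)$ lies between two positive constants on $K$. Multiplying the displayed inequalities along an orbit proves the lemma.
\end{proof}

\section{Construction of the family}\label{sec:family}

\subsection{The first two coordinates}
Let $d=\#A$. Identify $A$ with $\{0,1,\dots,d-1\}$ so that the letters $0$ and $1$ keep their names. For an integer $\lambda\ge2$, put
\[
p(x)=\lambda x\prod_{i=1}^{d-1}\Bigl(1-\frac xi\Bigr),\qquad J=K(p).
\]

\begin{lem}\label{lem:base}
If $\lambda$ is large enough, then the following hold.
\begin{enumerate}
\item We have $J\subseteq[-\frac12,d-\frac12]$ and $|p'|\ge2$ on $J$. The \emph{itinerary} of $x$, that is, the sequence of integers nearest to the points $p^n(x)$, defines a homeomorphism $J\to A^\N$ conjugating $p$ to the shift.
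\item Let $N\ge2$, let $t\in\R$ satisfy $|t-\lambda^N|\le1$, and let $x\in J$. If the itinerary of $x$ begins with $0^N1$, then $|tx-1|\le1/100$. Otherwise $|tx-1|\ge1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The implied constants depend only on $d$. For large $\lambda$ we have $|p(x)|\ge2|x|$ when $|x|\ge d$. The polynomial $p/\lambda$ is independent of $\lambda$ and has simple zeros at $0,\dots,d-1$. So $p$ has $d$ inverse branches $\psi_i$ on the disc $|x|\le d$. They are real on the real axis, and satisfy $\psi_i=i+O(1/\lambda)$ and $\psi_i'=O(1/\lambda)$. The set $J$ is the attractor of these contractions, whose images are disjoint. This proves (1).

Assertion (2) is clear for $x=0$. Otherwise the itinerary of $x$ begins with $0^ni$ for some $n\ge0$ and $i\ne0$. Put $x_j=p^j(x)$. For $j<n$ we have $x_j=\psi_0(x_{j+1})$, and $\psi_0(0)=0$. Hence $\sum_{j<n}|x_j|=O(1/\lambda)$. Since $x_{j+1}=\lambda x_j(1+O(|x_j|))$ and $x_n=i+O(1/\lambda)$, we obtain
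\[
tx=i\,\lambda^{N-n}\bigl(1+O(1/\lambda)\bigr).
\]
The number $i\lambda^{N-n}$ equals $1$ if $(n,i)=(N,1)$. In all other cases it is at least $2$ or at most $d/\lambda$.
\end{proof}

Fix such a $\lambda$, and put
\[
B(x,y)=\bigl(p(x),\,p(p(y))\bigr).
\]
We identify a point $b\in K(B)=J\times J$ with its pair of itineraries $(\xi,\eta)$. The map $B$ shifts $\xi$ once and $\eta$ twice, so the $n$-th window of $b$ is the $0$-th window of $B^n(b)$. Let $\Sigma\subseteq J\times J$ be the set of admissible pairs. It is compact, and $B(\Sigma)\subseteq\Sigma$.

\subsection{The third coordinate}
Define a locally constant function on $J\times J$ by
\[
c_0(\xi,\eta)=\begin{cases}
\pm1/20&\text{if }\xi_0=\pm,\\
0&\text{if $\xi_0$ is not wild and the $0$-th window is admissible},\\
3&\text{if the $0$-th window is not admissible}.
\end{cases}
\]
As $J\times J$ is a compact subset of $\R^2$, the Stone--Weierstrass theorem provides $c\in\Q[x,y]$ with $|c-c_0|\le1/100$ on $J\times J$. Put
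\[
g(u)=u^{100}+\tfrac34u,\qquad G(b,u)=\bigl(B(b),\,g(u)+c(b)\bigr),\qquad T=\{u\in\C:|u|\le0.9\}.
\]
We shall use three estimates:
\begin{align}
u\in T&\ \Longrightarrow\ |g'(u)-\tfrac34|\le0.01,\label{eq:g1}\\
|g'(u)|\le2&\ \Longrightarrow\ |g(u)|\le0.78,\label{eq:g2}\\
|u|\ge2,\ |w|\le4&\ \Longrightarrow\ |g(u)+w|\ge2|u|.\label{eq:g3}
\end{align}
The first holds because $100\cdot0.9^{99}<0.003$. For the second, $|g'(u)|\le2$ gives $|u|^{99}\le0.0275$, so $|u|<1$ and $|g(u)|\le0.7775$. The third is clear.

Since $|c|\le0.06$ on $\Sigma$, the map $G$ sends $\Sigma\times T$ into $\Sigma\times\{|u|\le0.84\}$. Define
\begin{align*}
S&=\bigcap_{n\ge0}G^n(\Sigma\times T),\\
R&=\{v\in K(G): |u|\ge0.9\text{ at every point of the forward orbit of }v\}.
\end{align*}
These sets are compact, disjoint and forward invariant. The first is of saddle type and the second is repelling.

\begin{prop}\label{prop:G}
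The sets $R$ and $S$ have the following properties.
\begin{enumerate}
\item On $R$ we have $0.9\le|u|\le2$ and $|g'(u)|>2$.
\item Every limit set of $G$ is contained in $R$ or in $S$.
\item Periodic points are dense in $S$, and $S\subseteq\R^3$.
\item The set $S$ contains $\Sigma\times[-0.1,0.1]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:g3}, we have $|u|<2$ on $K(G)$. If $|g'(u)|\le2$ at a point of $R$, then by \eqref{eq:g2} the next value of $|u|$ is at most $0.84$ or at least $2.2$. Both are impossible.

(2) Let $L$ be the limit of periodic $\varepsilon_j$-pseudo-orbits $\gamma_j$. As $L\subseteq J\times J\times\C$, for large $j$ we have $\varepsilon_j\le0.01$, and each point $(b,u)$ of $\gamma_j$ satisfies $|c(b)|\le0.1$ or $|c(b)-3|\le0.1$. By \eqref{eq:g3} and periodicity, $|u|<2$ on $\gamma_j$.

Suppose that $L\not\subseteq R$. Since $L$ is invariant, it contains a point with $|u|<0.9$, and so does $\gamma_j$ for large $j$. Let $(b,u)$ be any point of $\gamma_j$ with $u\in T$, so that $|g(u)|\le0.78$. If $|c(b)-3|\le0.1$, then the next point has $|u|\ge2.11$, which is impossible. So $|c(b)|\le0.1$, and the next point has $|u|\le0.89$. It follows that $u\in T$ and $|c(b)|\le0.1$ on all of $\gamma_j$, and hence on $L$. Thus every point of $L$ has an admissible $0$-th window. As $G(L)=L$, we get $L\subseteq\Sigma\times T$, and then $L\subseteq S$.

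(3) Let $v\in S$ and $n\ge1$. Write $v=G^n(b,u)$ with $b=(\xi,\eta)\in\Sigma$ and $u\in T$. Let $b'$ be the point whose itineraries are the periodic repetitions of the words
\[
\xi_0\cdots\xi_{2n-1}\,{+}\qquad\text{and}\qquad\eta_0\cdots\eta_{4n+1}.
\]
It is fixed by $B^{2n+1}$. Its windows with indices $0,\dots,2n-1$ are those of $b$, and its window with index $2n$ begins with a wild letter. Therefore $b'\in\Sigma$.

By \eqref{eq:g1}, the map $G^{2n+1}$ acts on $\{b'\}\times T$ as a contraction with real coefficients. Its unique fixed point $(b',u')$ is real and belongs to $S$. For $0\le i\le n$, the itineraries of $B^i(b)$ and $B^i(b')$ agree in their first $n$ letters. Hence the distance between these points, and the difference between the values of $c$ at them, are bounded by a number $e_n$ that tends to $0$. Since $|g'|\le4/5$ on the convex set $T$, the third coordinates of $G^n(b',u')$ and $v$ differ by at most $2(4/5)^n+5e_n$. So the real periodic points $G^n(b',u')\in S$ converge to $v$.

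(4) Put $I=[-0.1,0.1]$. It suffices to prove that $\Sigma\times I\subseteq G(\Sigma\times I)$. Let $b=(\xi,\eta)\in\Sigma$. Let $b_\pm$ be obtained by putting the letter $\pm$ in front of $\xi$ and the word $00$ in front of $\eta$. Then $b_\pm\in\Sigma$ and $B(b_\pm)=b$. We have $g(I)\supseteq[-0.07,0.07]$ and $\pm c(b_\pm)\in[0.04,0.06]$. Thus $g(I)+c(b_+)$ contains $[0,0.1]$, and $g(I)+c(b_-)$ contains $[-0.1,0]$.
\end{proof}

\subsection{The fourth coordinate}
For $v=(x,y,u)$, put
\[
M_t(v)=9\bigl(u-10(tx-1)\bigr)^2+\Bigl(\frac{x-y}d\Bigr)^2,\qquad a=400\,d\,t.
\]
The family of Theorem \ref{thm:main} is
\begin{equation}\label{eq:F}
F_t(v,z)=\bigl(G(v),\,h_v(z)\bigr),\qquad h_v(z)=z\bigl((z+a)^2-M_t(v)\bigr).
\end{equation}
Its coefficients lie in $\Q[t]$, and each $F_t$ is a polynomial skew product of $\C^4$. The map $F_{t,s}$ is obtained by replacing $M_t$ with $M_t-s$.

\begin{prop}\label{prop:M}
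Let $N\ge2$, and let $t\in\R$ satisfy $|t-\lambda^N|\le1$.
\begin{enumerate}
\item We have $a\ge100$, and $|M_t|+1\le a^2/100$ on $R\cup S$.
\item On $R$ we have $|M_t|\ge4$.
\item On $S$ the function $M_t$ is real and non-negative. It has a zero on $S$ if and only if $N\notin E$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\ell(x)=10(tx-1)$. By Lemma \ref{lem:base}, we have $|\ell(x)|\le0.1$ if the itinerary of $x\in J$ begins with $0^N1$, and $|\ell(x)|\ge5$ on the rest of $J$. Also $|x-y|\le d$ on $J\times J$.

We have $dt\ge12$, so $|u-\ell(x)|\le10dt+12\le11dt$ on $R\cup S$. Hence
\[
|M_t|+1\le1089\,d^2t^2+2\le1600\,d^2t^2=a^2/100,
\]
which proves (1). On $R$, Proposition \ref{prop:G}(1) gives $|u-\ell(x)|\ge0.8$. So $|M_t|\ge5.76-1$, which proves (2).

Since $S\subseteq\R^3$, the function $M_t$ is non-negative on $S$, and it vanishes exactly where $x=y$ and $u=\ell(x)$. At such a point $|\ell(x)|\le0.9$, so the itinerary $\omega$ of $x$ begins with $0^N1$. As $(x,x)\in\Sigma$, Proposition \ref{prop:symb} gives $N\notin E$. Conversely, if $N\notin E$, the same proposition gives $(x,x)\in\Sigma$ with $|\ell(x)|\le0.1$. By Proposition \ref{prop:G}(4), the point $(x,x,\ell(x))$ is a zero of $M_t$ in $S$.
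\end{proof}

It remains to describe the cubic polynomials in the fibers.

\begin{lem}\label{lem:cubic}
Let $a\ge100$, let $M\in\C$ satisfy $|M|\le a^2/100$, and put $h(z)=z((z+a)^2-M)$.
\begin{enumerate}
\item We have $h(0)=0$ and $|h'(0)|\ge2$. If $|z|\ge2a$, then $|h(z)|\ge2|z|$.
\item The two critical points $z_\pm$ of $h$ depend holomorphically on $M$. They satisfy $|h(z_+)|>2a$ and $|h(z_-)|\ge0.9\,a|M|$.
\item Suppose that $M$ is real and non-negative. Then $h(z)\ge2z$ for $z\ge0$, and $h^{-1}([-2a,0])\subseteq[-2a,0]$. If $M>0$, then $h(z_-)>0$. If $M=0$, then $z_-=-a$ and $h(z_-)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $a^2-|M|\ge2$. We have $h'(z)=(z+a)^2-M+2z(z+a)$, so
\[
z_\pm=\frac{-2a\pm\sigma}3,\qquad h(z_\pm)=-2z_\pm^2(z_\pm+a),
\]
where $\sigma=\sqrt{a^2+3M}$ has positive real part. Since $|\sigma-a|=3|M|/|\sigma+a|\le0.03a$, the points $z_+$ and $z_-$ are within $0.01a$ of $-a/3$ and $-a$ respectively. Therefore $|h(z_+)|\ge2(0.3a)^2(0.6a)>2a$. Moreover $z_-+a=-M/(a+\sigma)$, so
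\[
h(z_-)=\frac{2z_-^2M}{a+\sigma}.
\]
This gives (2) and the last two assertions of (3).

Let $M\ge0$. For $z\ge0$ we have $h(z)\ge(a^2-M)z\ge2z$. Furthermore,
\[
h(-2a)<-2a,\qquad h(-a)=aM\ge0,\qquad h(-a/2)<-2a,\qquad h(0)=0.
\]
So each point of $[-2a,0)$ has three distinct preimages in $[-2a,0]$. The preimages of $0$ are $0$ and $-a\pm\sqrt M$, and they lie in this interval too.
\end{proof}

\section{Undecidability of hyperbolicity}\label{sec:proof}

\subsection{Facts from one-variable dynamics}
We use the following classical results about a polynomial $H$ of degree at least two.
\begin{enumerate}
\item[(F1)] The Julia set of $H$ is the closure of the set of repelling periodic points. It is also the closure of the backward orbit of any of its points \cite[\S\S4 and 14]{Mil06}.
\item[(F2)] If every critical orbit of $H$ tends to infinity or lands on a repelling cycle, then all cycles of $H$ in $\C$ are repelling \cite[\S\S8--11]{Mil06}.
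\item[(F3)] Let $H_s$ be a holomorphic family of such polynomials, of constant degree, with a critical point $z(s)$ depending holomorphically on $s$. If no $H_s$ with $s$ near $s_0$ has a cycle with multiplier of modulus one, then the maps $s\mapsto H_s^n(z(s))\in\P^1$ form a normal family near $s_0$. See \cite{Lyu83, MSS83} and \cite[Theorem 4.2]{McM94}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:main}}
Let $F_t$ be the family \eqref{eq:F}. Fix $N\ge2$ and $t\in\R$ with $|t-\lambda^N|\le1$. By Proposition \ref{prop:M}(1), Lemma \ref{lem:cubic} applies to $M=M_t(v)-s$ for all $v\in R\cup S$ and $|s|\le1$.

Let $\Lambda_R$ and $\Lambda_S$ be the parts of $K(F_t)$ lying over $R$ and over $S$. They are disjoint, compact and forward invariant. A limit set of $F_t$ projects to a limit set of $G$, so by Proposition \ref{prop:G}(2) it is contained in $\Lambda_R$ or in $\Lambda_S$. The first two diagonal entries of $DF_t$ are expanding on both sets, by Lemma \ref{lem:base}. The third entry $g'(u)$ is expanding on $\Lambda_R$ by Proposition \ref{prop:G}(1), and contracting on $\Lambda_S$ by \eqref{eq:g1}. Only the fourth entry $h_v'(z)$ remains to be studied.

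\medskip
\textbf{Step I: critical orbits and cycles.} Let $v\in R\cup S$. We claim that
\begin{equation}\label{eq:critesc}
M_t(v)\ne0\ \Longrightarrow\ \text{both critical points of $h_v$ have unbounded orbit under }F_t.
\end{equation}
The critical value $h_v(z_+)$ always has modulus greater than $2a$, so it escapes by Lemma \ref{lem:cubic}(1). If $v\in R$, then $|h_v(z_-)|\ge3.6a$, so this value escapes too. If $v\in S$ and $M_t(v)>0$, then $h_v(z_-)$ is real and positive. The orbit of $v$ stays in $S$, so by Lemma \ref{lem:cubic}(3) each further iterate at least doubles this value. This proves \eqref{eq:critesc}. In the remaining case $M_t(v)=0$, the point $z_+$ escapes and $z_-$ is mapped to the invariant section $z=0$.

If $v\in R\cup S$ has period $n$, put
\[
H_v=h_{G^{n-1}(v)}\circ\dots\circ h_v.
\]
The point $0$ is a repelling fixed point of $H_v$, and each critical orbit of $H_v$ tends to infinity or lands on $0$. By (F2), all cycles of $H_v$ are repelling. Every cycle of $F_t$ lies in $\Lambda_R$ or in $\Lambda_S$, and its eigenvalues are the products of the diagonal entries of $DF_t$. Hence every cycle of $F_t$ is hyperbolic.

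\medskip
\textbf{Step II: the case $N\in E$.} By Proposition \ref{prop:M}, the function $M_t$ has no zero on $X=R\cup S$. By \eqref{eq:critesc} and Lemma \ref{lem:fiber}, the function $h_v'(z)$ is expanding on $\Lambda_R\cup\Lambda_S$. Lemma \ref{lem:crit} now gives (b), (c) and (d).

\medskip
\textbf{Step III: if $N\notin E$, then (b) and (c) fail.} Choose $v_*\in S$ with $M_t(v_*)=0$. By Proposition \ref{prop:G}(3), there are periodic points $v_j\in S$ converging to $v_*$.

The Julia set of $H_{v_j}$ contains $0$, and hence also its preimage $-a+\sqrt{M_t(v_j)}$. By Lemma \ref{lem:cubic}(3) and (F1), this Julia set lies in $[-2a,0]$. Using (F1) again, choose a repelling periodic point $z_j$ of $H_{v_j}$ within $1/j$ of $-a+\sqrt{M_t(v_j)}$. Then $P_j=(v_j,z_j)$ is a real periodic point of $F_t$, and $P_j\to(v_*,-a)$. Therefore
\begin{equation}\label{eq:small}
h_{v_j}'(z_j)\longrightarrow h_{v_*}'(-a)=0.
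\end{equation}

Suppose that a compact hyperbolic set, in $\C^4$ or in $\R^4$, contains all the $P_j$. The vector $e=(0,0,0,1)$ satisfies $DF_t(v,z)\,e=h_v'(z)\,e$. So $e$ is an eigenvector of the derivative of the return map at $P_j$, with eigenvalue of modulus greater than one. The splitting over the periodic full orbit of $P_j$ is invariant under this derivative, whose eigenvalues on $E^s$ have modulus less than one. Hence $e\in E^u$. Now \eqref{eq:hyp} with $n=1$ gives $|h_{v_j}'(z_j)|\ge C^{-1}$ for all $j$, contradicting \eqref{eq:small}. Thus (b) and (c) fail.

\medskip
\textbf{Step IV: if $N\notin E$, then (d) fails.} We prove more precisely that
\begin{equation}\label{eq:bif}
F_{t,s}\text{ has a non-hyperbolic cycle for arbitrarily small }s\in\C.
\end{equation}
Let $s_j$ be the minimum of $M_t$ on the cycle of $v_j$, and let $w_j$ be a point of the cycle where it is attained. Then $0\le s_j\le M_t(v_j)$, so $s_j\to0$. Fix $j$ with $s_j<1$.

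For $|s|<1$, let $H_s$ be the return polynomial of $F_{t,s}$ on the fiber over $w_j$. Let $z(s)$ be the critical point $z_-$ of Lemma \ref{lem:cubic} for $M=s_j-s$. It is a critical point of $H_s$. For real $s\in(-1,s_j)$, the function $M_t-s$ is positive on the whole cycle, so $H_s^n(z(s))\to\infty$ as in Step I. For $s=s_j$, we have $H_s^n(z(s))=0$ for all $n\ge1$.

If these maps formed a normal family on a disc about $s_j$, a limit function would be infinite on a segment, hence everywhere, and yet would vanish at $s_j$. So by (F3) there are parameters $s$ arbitrarily close to $s_j$ for which $H_s$ has a multiplier of modulus one. The corresponding cycle of $F_{t,s}$ is not hyperbolic. Letting $j\to\infty$ gives \eqref{eq:bif}, and the theorem follows. \qed

\subsection{Implications for Problem \ref{prob}}
We now take $E$ to be recursively enumerable and not recursive.

\begin{proof}[Proof of Theorem \ref{thm:undec}]
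Let $D$ be the total degree of \eqref{eq:F} in the variables $x,y,u,z$. The coefficients of $F_{\lambda^N}$ are rational and can be computed from $N$. By Theorem \ref{thm:main}, an algorithm for any of the three questions with $k=4$ would decide whether $N\in E$, which is impossible.

For $k>4$, take the product of $F_{\lambda^N}$ with $k-4$ copies of $p$. Its degree is again at most $D$. If $N\in E$, then Lemma \ref{lem:crit} applies with the sets $\Lambda_R\times J^{k-4}$ and $\Lambda_S\times J^{k-4}$. If $N\notin E$, then Steps III and IV apply after setting the new coordinates equal to the fixed point $0$ of $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
Suppose that a function $\varepsilon$ as in (1) exists. By Theorem \ref{thm:main} and \eqref{eq:bif}, an integer $N\ge2$ lies outside $E$ if and only if the following holds for some $n\ge1$: there is $s\in\C$ with $|s|\le\varepsilon(\lambda^N)$ such that the $n$-th iterate of $F_{\lambda^N,s}$ has a fixed point with an eigenvalue of modulus one. For given $N$ and $n$, this is a first-order sentence about the real field with rational coefficients, so it is decidable by Tarski's theorem \cite{Tar51}. Hence the complement of $E$ is recursively enumerable. Then $E$ is recursive, a contradiction.

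For (2), Theorem \ref{thm:main} shows that the distance from $\lambda^N$ to the set in question is $0$ if $N\notin E$, and at least $1$ if $N\in E$. Computing it to within $1/3$ would decide whether $N\in E$.
\end{proof}

\end{document}
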